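# Primordial black holes from generalized power-law non-canonical inflation with quartic potential beyond the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The abundance $\beta$ of primordial black holes (PBHs) in inflation with kinetic term $X(X/M(\phi)^4)^{\alpha-1}$ has been estimated with Gaussian statistics, which fail at the collapse threshold when the sound speed $c_s=(2\alpha-1)^{-1/2}$ is small. Here all tree-level non-Gaussianities are resummed for a flat-bottomed dip in $M(\phi)$. For every $\alpha$ and every spherical profile with non-negative compaction, the exponent of the probability is bounded below by an elementary local integral. For centrally concentrated profiles the bound is exact up to an explicit $O(c_s^2)$ error. Minimizing over collapsing profiles gives $-\ln\beta\simeq4S_\alpha\,\varepsilon_1M_{\rm p}^2/H^2$ with $S_*\le S_\alpha<5.1$. The constant $S_*\simeq1.007$ is found in closed form and is reached as $\alpha\to\infty$, where the most probable collapsing geometry is a paraboloid. In the Gaussian estimate the corresponding coefficient vanishes like $c_s$. Thus a small sound speed enhances the power spectrum without a comparable gain in PBH formation.

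## I. Introduction

PBHs form when rare, large curvature perturbations re-enter the horizon in the radiation era. They could make up the dark matter, and the same perturbations source secondary gravitational waves (GWs). Their abundance depends on the probability of a curvature perturbation $\zeta$ of order one. The power spectrum fixes this probability only if the statistics are Gaussian.

Power-law kinetic terms were used in Ref. [1] to reconcile steep potentials with the cosmic microwave background (CMB), and in Refs. [2,3] to produce PBHs. Heydari and Karami [4] made the mass scale of the kinetic term depend on the field. For a quartic potential and $\alpha=17$ they reported peaks of order $10^{-2}$ in the spectrum, which grow with $\alpha$. They converted these into abundances with the Gaussian Press–Schechter formula, and left non-Gaussianity and quantum corrections open. A small sound speed has also been proposed as an enhancement mechanism in its own right [5].

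The nonlinearity of these models is of order $\zeta/c_s^2$, so at large $\alpha$ no finite set of correlators describes the collapse threshold. This difficulty and the related strong-coupling limit are discussed in Refs. [6,7]. Celoria, Creminelli, Tambalo and Yingcharoenrat [8] showed that a Euclidean saddle of the wavefunction resums all tree diagrams. They treated a single $\dot\zeta^4$ interaction, numerically and by scaling arguments, and left other interactions open. Large deviations with derivative interactions are also studied in Ref. [9], and Ref. [10] bounds the one-point tail in DBI inflation through a quantum-mechanical reduction. I know of no earlier non-perturbative determination of the optimal PBH profile, or of its exponent, at small sound speed.

In the present work I apply the method of Ref. [8] to the full Lagrangian of Ref. [4] and treat the saddle analytically. Sec. II gives the basic equations, and Sec. III the model and the approximations. Sec. IV bounds the probability of a given profile, and Sec. V optimizes over profiles. Secondary GWs are estimated in Sec. VI, and Sec. VII concludes.

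## II. Generalized power-law non-canonical inflation

The Lagrangian of Ref. [4] is

$$
{\cal L}=X\left(\frac{X}{M(\phi)^4}\right)^{\alpha-1}-\frac{\lambda}{4}\phi^4,\qquad X=\frac12\partial_\mu\phi\,\partial^\mu\phi . \tag{1}
$$

With ${\rm d}\psi=M^{2(1-\alpha)/\alpha}{\rm d}\phi$ it becomes $\tilde X^\alpha-U(\psi)$, where $\tilde X=\frac12(\partial\psi)^2$. In terms of $\Pi=\alpha\tilde X^{\alpha-1}\dot\psi$ and $\varepsilon_1=-\dot H/H^2$, the background obeys

$$
\dot\Pi+3H\Pi=-U_{,\psi},\qquad \varepsilon_1M_{\rm p}^2H^2=\alpha\tilde X^\alpha\propto|\Pi|^{2\alpha/(2\alpha-1)} . \tag{2}
$$

On the attractor $\Pi=-U_{,\psi}/3H$, the sound speed and the linear spectrum are [11]

$$
c_s^2=\frac1{2\alpha-1},\qquad {\cal P}=\frac{H^2}{8\pi^2M_{\rm p}^2c_s\varepsilon_1}. \tag{3}
$$

At a given $\phi$, Eq. (2) gives $\varepsilon_1\propto M^{4(\alpha-1)/(2\alpha-1)}$. A dip in $M$ therefore raises the spectrum.

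Suppose that $U$ is linear, and neglect metric fluctuations and the variation of $H$. Write $\psi={\rm const}+\dot\psi\,(t-\zeta/H)$, so that $\zeta$ is the curvature perturbation at late times. Integrating the potential term by parts changes the wavefunction only by a phase. In conformal time $\tau$, the action to all orders in $\zeta$ is then

$$
S=A\int\frac{{\rm d}\tau\,{\rm d}^3x}{\tau^4}\left[\frac{Y^\alpha-1}{2\alpha}-\tau\partial_\tau\zeta\right],\qquad Y=(1+\tau\partial_\tau\zeta)^2-\tau^2|\nabla\zeta|^2, \tag{4}
$$

where

$$
A=\frac{2\varepsilon_1M_{\rm p}^2}{H^2}=\frac1{4\pi^2c_s{\cal P}} . \tag{5}
$$

The case $\alpha=1$ is a free field and serves as a reference.

## III. Methodology and viability of the model

For $\alpha>1$, choose on an interval around $\phi_c$

$$
M(\phi)=M_c\,(\phi_c/\phi)^{3\alpha/[2(\alpha-1)]}. \tag{6}
$$

Then ${\rm d}\psi\propto\phi^3{\rm d}\phi$, and $U$ is exactly linear. The field changes by a fraction of order $\varepsilon_1$ per e-fold, so Eq. (6) describes a flat-bottomed dip. By Eq. (2), $\Pi$ relaxes to its new attractor value with a transient proportional to $a^{-3}$. The spectrum then has a plateau whose height is set by $M_c$ and whose position is set by $\phi_c$.

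I do not use the narrow dips tabulated in Ref. [4]. Their depths, $M/M_0\simeq0.07$–$0.08$, lower the attractor value of $\varepsilon_1$ by a factor of only about 150.

Agreement with the CMB does not require a large $\alpha$. Let $M\propto\phi^{-j}$ outside the dip. Equation (2) gives $\varepsilon_1\propto\phi^{-4/\nu}$, and the usual slow-roll calculation [1] yields

$$
\nu=\frac{2(2\alpha-1)}{3\alpha-2+2j(\alpha-1)},\qquad n_s=1-\frac{1+\nu}{N_e},\qquad r=\frac{8c_s\nu}{N_e}. \tag{7}
$$

Here $N_e$ counts the remaining e-folds, excluding those added by the dip. The choice $\alpha=2$, $j=8$, $N_e=45$ gives $n_s=0.971$ and $r=0.031$. Current CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$, with $n_s=0.9728\pm0.0029$ when DESI is added [12].

The probability of a profile is computed under two approximations.

1. The plateau covers all scales of the profile, and the corresponding modes start in the Bunch–Davies state. Corrections of order $\varepsilon_1$ are dropped.
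2. As in Ref. [8], the wavefunction $\Psi$ is evaluated at its saddle on the contour $\tau=iz$, $z>0$. The neglected loops are controlled by ${\cal P}/c_s^4$ [6–8]. No expansion in $\zeta/c_s^2$ is made.

On this contour spacetime becomes hyperbolic space $\mathbb H^4$, with metric $({\rm d}z^2+{\rm d}{\bf x}^2)/z^2$ and volume element ${\rm d}V$. Norms of differentials below refer to this metric. Setting $v=\ln z+\zeta$, one finds $Y=|{\rm d}v|^2$ and

$$
iS=A\int\left[\tfrac12|{\rm d}\zeta|^2+G_\alpha(Y)\right]{\rm d}V,\qquad G_\alpha(Y)=\frac{Y^\alpha-1}{2\alpha}-\frac{Y-1}{2}. \tag{8}
$$

The function $G_\alpha$ is non-negative, increases with $\alpha$, and vanishes at $Y=1$ for every $\alpha$.

Consider a smooth spherical late-time profile $\zeta_0(\ell)$, with $\ell=\ln|{\bf x}|$, that vanishes at infinity. A prime will denote ${\rm d}/{\rm d}\ell$. Define

$$
\gamma=-\zeta_0',\qquad \kappa=\gamma(2-\gamma),\qquad R=e^{\ell+\zeta_0}. \tag{9}
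$$

Throughout, $\gamma$ and its derivatives are $O(e^{-|\ell|})$. The areal radius is $R$, and the compaction function in the radiation era is ${\cal C}=\frac23\kappa$. When ${\cal C}\ge0$, that is $0\le\gamma\le2$, write

$$
1-\gamma=\cos\chi,\qquad \kappa=\sin^2\chi,\qquad 0\le\chi\le\pi .
$$

Extend $\ell$ to the bulk by $e^{2\ell}=|{\bf x}|^2+z^2$, and put $u=|{\bf x}|/z$. The metric and volume element become

$$
(1+u^2){\rm d}\ell^2+\frac{{\rm d}u^2}{1+u^2}+u^2{\rm d}\Omega^2,\qquad {\rm d}V=4\pi u^2{\rm d}u\,{\rm d}\ell, \tag{10}
$$

and $\ln z=\ell-\frac12\ln(1+u^2)$ has Laplacian $-3$.

Write $\zeta=\zeta_0(\ell)+w$ and cut off the integral at $z=\delta$. Then

$$
\frac12\int_{z>\delta}|{\rm d}\zeta_0|^2{\rm d}V=\frac{2\pi}{\delta}\int\gamma^2e^\ell\,{\rm d}\ell-\pi^2\int\gamma^2{\rm d}\ell+o(1).
$$

The first term is a phase, because $\delta$ is imaginary at real conformal time. The cross term between $\zeta_0$ and $w$ can be integrated by parts, with no surface term for $w=O(z^2)$. Hence $|\Psi|^2\propto e^{-2AF_\alpha[\zeta_0]}$, where

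$$
F_\alpha=\pi^2\int\gamma^2{\rm d}\ell-\min_{w\in H^1(\mathbb H^4)}{\cal E}[w],\qquad
{\cal E}[w]=\int\left[\tfrac12|{\rm d}w|^2+G_\alpha(Y)+\frac{\gamma'w}{1+u^2}\right]{\rm d}V. \tag{11}
$$

The saddle is indeed a minimum. The first two terms in ${\cal E}$ differ from $Y^\alpha/2\alpha$ by a function affine in ${\rm d}w$, so their sum is strictly convex. The last term is a bounded linear functional, since $\|w\|_2\le\frac23\|{\rm d}w\|_2$ on $\mathbb H^4$. Thus ${\cal E}$ is coercive, and ${\cal E}[0]$ is finite. There is a unique minimizer, and it solves the Euclidean field equation.

The monotonicity of $G_\alpha$ shows that $F_\alpha$ is non-increasing in $\alpha$. In particular,

$$
F_\alpha\le F_1=\frac12\int\frac{{\rm d}^3k}{(2\pi)^3}\,k^3|\zeta_0({\bf k})|^2 . \tag{12}
$$

The Gaussian approximation with the spectrum (3) amounts to replacing $F_\alpha$ by $c_sF_1$.

## IV. Probability of a curvature profile

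Define

$$
I[\zeta_0]=\int\Lambda\,{\rm d}\ell,\qquad \Lambda=4\pi\left(\sin\chi-\chi\cos\chi-\tfrac13\sin^3\chi\right). \tag{13}
$$

As a function of $\gamma$, $\Lambda$ and its first derivative vanish at $\gamma=0$, and ${\rm d}^2\Lambda/{\rm d}\gamma^2=8\pi\sqrt\kappa$. Hence $\Lambda\ge0$.

**Theorem 1.** *Let $\alpha\ge1$.*

*(a) If $0\le\gamma\le2$, then $F_\alpha\ge I$.*

*(b) If $0<\gamma<2$ and $\gamma'\le\kappa$, then*

$$
I\le F_\alpha\le I+\sqrt3\,\pi^2c_s^2\int(5\kappa-2\gamma')^{3/2}{\rm d}\ell . \tag{14}
$$

Where $R$ increases outward, the condition $\gamma'\le\kappa$ says that $\kappa/R^2$, the mean enclosed overdensity, does not increase. I call such profiles centrally concentrated.

The proof uses a trial field with $Y=1$. Eikonal fields, and the weight $m$ in part (b), are familiar from the large-$p$ limit of the $p$-Laplacian [13,14]. The additional step here is to evaluate the renormalized action through an entropy inequality.

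**Proof of (a).** Put

$$
s={\rm arccot}\,u,\qquad Q(u,\sigma)=\sqrt{u^2+1-\sigma^2},\qquad \sigma_0=1-\gamma .
$$

Evolve inward from the boundary with the conservation law

$$
\partial_s\sigma+\partial_\ell\big[u-Q(u,\sigma)\big]=0,\qquad \sigma|_{s=0}=\sigma_0 . \tag{15}
$$

The flux is independent of $\ell$, and it is smooth for $0\le s<\pi/2$ and $|\sigma|\le1$. The characteristic speed obeys $|\sigma/Q|\le\tan s$. Kruzhkov's theory [15] gives an entropy solution with the following standard properties:

- It satisfies $|\sigma|\le1$.
- For every smooth convex $\Phi$ with $\Phi(1)=0$, $\int\Phi(\sigma)\,{\rm d}\ell\le\int\Phi(\sigma_0)\,{\rm d}\ell$. Equality holds if the solution is smooth.
- It satisfies $\int|\sigma-\sigma_0|\,{\rm d}\ell\le\int|\gamma'|\,{\rm d}\ell\int_0^s\tan\tilde s\,{\rm d}\tilde s$.

Define $w_*=\int_0^s(Q-u)\,{\rm d}\tilde s$. The weak form of Eq. (15) gives

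$$
\partial_\ell w_*=\sigma-\sigma_0,\qquad \partial_uw_*=-\frac{Q-u}{1+u^2}.
$$

The corresponding field $v_*$ has $\partial_\ell v_*=\sigma$ and $\partial_uv_*=-Q/(1+u^2)$. Therefore $Y=1$ almost everywhere, and $G_\alpha$ drops out.

To check that $w_*\in H^1$, use $0\le Q-u\le\min(1,u^{-1})\sqrt{2(1-\sigma)}$ and $\int(1-\sigma)\,{\rm d}\ell\le\int\gamma\,{\rm d}\ell$. With the third property above, these show that the $L^2({\rm d}\ell)$ norms of $Q-u$ and $\sigma-\sigma_0$ are $O(\min(1,u^{-1}))$. The norm of $w_*$ is $O(\min(1,u^{-2}))$. These bounds suffice in the metric (10).

Integration by parts gives $\int\gamma'w_*\,{\rm d}\ell=\int(\sigma_0-1)(\sigma-\sigma_0)\,{\rm d}\ell$. Hence

$$
{\cal E}[w_*]=4\pi\int_0^\infty\frac{u^2{\rm d}u}{1+u^2}\int\left[\Phi_u(\sigma)-\tfrac12\gamma^2\right]{\rm d}\ell ,
$$

where

$$
\Phi_u(\sigma)=\tfrac12(\sigma-1)^2+\tfrac12(Q-u)^2=1+u^2-\sigma-uQ .
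$$

Since $Q$ is concave in $\sigma$, the function $\Phi_u$ is convex, and it vanishes at $\sigma=1$. Apply the entropy inequality separately at each $u$ to obtain

$$
{\cal E}[w_*]\le2\pi\int{\rm d}\ell\int_0^\infty\frac{u^2\big(\sqrt{u^2+\kappa}-u\big)^2}{1+u^2}\,{\rm d}u . \tag{16}
$$

The inner integral is the difference of two elementary integrals,

$$
\int_0^\infty\big(\sqrt{u^2+\kappa}-u\big)^2{\rm d}u=\tfrac23\sin^3\chi,
$$

$$
\int_0^\infty\frac{(\sqrt{u^2+\kappa}-u)^2}{1+u^2}\,{\rm d}u=2\sin\chi+(\pi-2\chi)\cos\chi-\frac\pi2(1+\cos^2\chi).
$$

The right side of Eq. (16) therefore equals $\int(\pi^2\gamma^2-\Lambda)\,{\rm d}\ell$. Inserting $w_*$ into Eq. (11) proves (a). ∎

**Proof of (b).** The first step is to exclude shocks. Along the characteristic that starts at $\ell_0$, the value of $\sigma$ is constant and

$$
\ell=\ell_0+\int_u^\infty\frac{\sigma_0\,{\rm d}\tilde u}{(1+\tilde u^2)Q},\qquad
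J\equiv\frac{\partial\ell}{\partial\ell_0}=1-\frac{\gamma'}{\kappa}\left(1-\frac uQ\right)\ge\frac uQ>0 .
$$

Here and below $\gamma'$ and $\kappa$ are evaluated at $\ell_0$. The solution is thus smooth for $u>0$, and Eq. (16) is an equality.

Next, define a positive weight $m$ along each characteristic by

$$
u^2QJ\,m=3\int_0^u\tilde u^2J\,{\rm d}\tilde u . \tag{17}
$$

In the coordinates $(\ell_0,u)$, the gradient of $v_*$ is $-Q\partial_u$ and ${\rm d}V=4\pi u^2J\,{\rm d}u\,{\rm d}\ell_0$. Equation (17) then says that ${\rm div}(m\,{\rm d}v_*)=-3$. This holds in the sense of distributions across the axis, because the flux $u^2QJm$ vanishes at $u=0$.

To estimate $m$, set

$$
y=\frac{Q-u}{\sqrt\kappa}\in(0,1),\qquad n=2\left(1-\frac{\gamma'}\kappa\right)\ge0,\qquad D=(1-y^2)^2(1-y^2+ny^2).
$$

Then $u=\sqrt\kappa\,(1-y^2)/2y$, ${\rm d}u=-Q\,{\rm d}y/y$ and $u^2QJ=\kappa^{3/2}D/8y^3$. It follows that

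$$
{\rm d}V=\frac\pi2\kappa^{3/2}y^{-4}D\,{\rm d}y\,{\rm d}\ell_0,\qquad mD=3y^3\int_y^1\tilde y^{-4}D\,{\rm d}\tilde y .
$$

Evaluating the integral gives

$$
(m-1)D=2y^2(1-y)^2\left[n(1-2y-y^2)-(1-y)(3+y)\right].
$$

The bracket is at most $(n+3)(1+y)$ in modulus. Also $(1-y)^2(1+ny^2)\le1-y^2+ny^2$. Consequently

$$
\int_0^1(m-1)^2y^{-4}D\,{\rm d}y\le4(n+3)^2\int_0^1\frac{{\rm d}y}{1+ny^2}\le\frac{2\pi(n+3)^2}{\sqrt{n+1}}\le2\sqrt3\,\pi(n+3)^{3/2}.
$$

Since $\kappa(n+3)=5\kappa-2\gamma'$,

$$
\int(m-1)^2{\rm d}V\le\sqrt3\,\pi^2\int(5\kappa-2\gamma')^{3/2}{\rm d}\ell . \tag{18}
$$

Finally, compare $w_*$ with an arbitrary $w\in H^1$. Write $\bar\xi={\rm d}(\ln z+\zeta_0)$, $\xi=\bar\xi+{\rm d}w$ and $e={\rm d}v_*$, so that $|e|=1$. The exponent conjugate to $2\alpha$ is $1+c_s^2$. Young's inequality gives

$$
\frac{|\xi|^{2\alpha}-1}{2\alpha}\ge m\langle e,\xi-e\rangle-\int_1^m\big(t^{c_s^2}-1\big){\rm d}t\ge m\langle e,\xi-e\rangle-c_s^2(m-1)^2 .
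$$

The last step uses $t^{c_s^2}-1\le c_s^2(t-1)$ for $t\ge1$. For $t\le1$ it uses $1-t^{c_s^2}\le-c_s^2\ln t$ and $m\ln m-m+1\le(m-1)^2$. Therefore

$$
{\cal E}[w]-{\cal E}[w_*]\ge\int\left[\langle me-\bar\xi,{\rm d}(w-w_*)\rangle+\frac{\gamma'(w-w_*)}{1+u^2}-c_s^2(m-1)^2\right]{\rm d}V .
$$

The field $me-\bar\xi=(m-1)e+{\rm d}w_*$ is square integrable, and its divergence is $\gamma'/(1+u^2)$. The first two terms therefore cancel on integration by parts. Combining the remaining term with Eq. (18) and the equality in Eq. (16) proves (b). ∎

As an example, take $\zeta_0=\mu e^{-|{\bf x}|^2}$, which is centrally concentrated for $0<\mu\le1$. Integrating ${\rm d}^2\Lambda/{\rm d}\gamma^2=8\pi\sqrt\kappa$ twice, with $\gamma\le2\mu/e$, gives

$$
\frac45\pi^{3/2}\sqrt{2-\frac{2\mu}{e}}\left(\frac{4\mu}5\right)^{5/2}\le I\le\frac{4\sqrt2}5\pi^{3/2}\left(\frac{4\mu}5\right)^{5/2},\qquad F_1=2\pi\mu^2 . \tag{19}
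$$

The error term in Eq. (14) is $O(c_s^2\mu^{3/2})$. For $c_s^2\ll\mu\ll1$ the exponent is thus $F_\alpha\simeq3.6\,\mu^{5/2}$, in place of the Gaussian value $2\pi c_s\mu^2$.

At $\mu=0.9$, Eqs. (12) and (19) give $2.26<F_\alpha<5.1$ for every $\alpha$. The Gaussian value at $\alpha=17$ is $0.89$, too small by a factor of more than 2.5.

## V. PBHs abundance

I use the collapse criterion of Escrivà, Germani and Sheth [16], which matches their simulations to about 2%. Let ${\cal C}$ have its maximum at $R_m$, with $\gamma<1$ inside, and put $\varrho=R/R_m$. Collapse occurs when the volume average of ${\cal C}$ inside $R_m$ reaches $2/5$, that is, when

$$
\bar\kappa\equiv3\int_0^1\kappa\,\varrho^2{\rm d}\varrho\ge\frac35 . \tag{20}
$$

Let $S_\alpha$ be the infimum of $F_\alpha$ over profiles with ${\cal C}\ge0$ that satisfy this criterion.

**Theorem 2.** *Let $T\simeq1.714$ be the solution of $(T-\arctan T)/T^3=2/15$, and define*

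$$
S_*=4\pi\left[\frac{2T+\arctan T}{3}-\int_0^T\frac{\arctan t}{t}\,{\rm d}t\right]\simeq1.007 . \tag{21}
$$

*Then $S_*\le S_\alpha<5.1$ for all $\alpha\ge1$, and $S_\alpha$ decreases to $S_*$ as $\alpha\to\infty$.*

**Proof.** Inside $R_m$ one has ${\rm d}\ell={\rm d}\varrho/(\varrho\cos\chi)$. Since $\Lambda\ge0$ outside, Theorem 1(a) gives $F_\alpha\ge\int_0^1g\,{\rm d}\varrho/\varrho$. With $t=\tan\chi$,

$$
g=\frac{\Lambda}{\cos\chi}=4\pi\left[t-\arctan t-\frac{t^3}{3(1+t^2)}\right],\qquad \frac{{\rm d}g}{{\rm d}\kappa}=\frac{4\pi}3t^3 .
$$

Thus $g$ is strictly convex in $\kappa$. Consider the profile $t=T\varrho$, for which

$$
\kappa_*(\varrho)=\frac{T^2\varrho^2}{1+T^2\varrho^2},\qquad \bar\kappa_*=1-\frac{3(T-\arctan T)}{T^3}=\frac35 . \tag{22}
$$

The average increases from 0 to 1 with $T$, so $T$ is unique. Convexity gives

$$
g(\kappa)\ge g(\kappa_*)+\frac{4\pi}3T^3\varrho^3(\kappa-\kappa_*).
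$$

Integrate against ${\rm d}\varrho/\varrho$. The first term gives $\int_0^Tg\,{\rm d}t/t=S_*$, and the second is non-negative by Eq. (20). Hence $S_\alpha\ge S_*$.

For the limit, take Eq. (22) with a slightly larger $T$. It is centrally concentrated, because $\kappa_*/\varrho^2$ decreases. Beyond $\varrho=1$, turn $\gamma$ down smoothly over a short interval to a small, positive, decaying tail. The condition $\gamma'\le\kappa$ restricts only the growth of $\gamma$, so it is preserved.

These profiles satisfy Eq. (20), and their $I$ can be made arbitrarily close to $S_*$. For each fixed profile, Theorem 1(b) gives $F_\alpha\to I$. Therefore $\limsup S_\alpha\le S_*$. The monotonicity follows from that of $F_\alpha$.

For the upper bound, take $\zeta_0=0.9\,e^{-q}$ with $q=|{\bf x}|^2$, whose compaction peaks at $q=1$. For $q<1$, the slope ${\rm d}\kappa/{\rm d}(R^3)=2\gamma'/3R^3$ has logarithmic $q$-derivative

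$$
3\zeta_0-1-\frac1{1-q}-\frac1{2q}<0 .
$$

So $\kappa$ is concave in $\varrho^3$, and the trapezoidal rule underestimates $\bar\kappa$. At $|{\bf x}|=\frac14,\frac12,\frac34,1$ one finds

$$
(\varrho^3,\kappa)\simeq(0.073,\,0.200),\quad(0.379,\,0.578),\quad(0.728,\,0.821),\quad(1,\,0.886).
$$

Together with the origin, these points give $\bar\kappa>0.602$. The profile satisfies Eq. (20), and $S_\alpha\le F_1=2\pi(0.9)^2<5.1$. ∎

The spatial metric of the limiting profile (22) is

$$
\left(1+T^2R^2/R_m^2\right){\rm d}R^2+R^2{\rm d}\Omega^2,\qquad R\le R_m .
$$

This is a paraboloid of revolution, with maximal compaction ${\cal C}(R_m)\simeq0.50$. A different threshold in Eq. (20) changes only the value of $T$ in Eq. (21).

To pass from $S_\alpha$ to an abundance, I assume that the most probable collapsing profile in this class dominates. To exponential accuracy, on each scale of the plateau,

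$$
-\ln\beta\simeq4S_\alpha\frac{\varepsilon_1M_{\rm p}^2}{H^2}=\frac{S_\alpha}{2\pi^2c_s{\cal P}} . \tag{23}
$$

The restriction to spherical profiles with ${\cal C}\ge0$ is a real assumption. If ${\cal C}<0$ somewhere, the trial field of Sec. IV does not exist and I have no bound. Power counting also suggests that, outside this class, the real saddle can cease to represent the Bunch–Davies state at large amplitude.

With the same criterion, Gaussian statistics replace $S_\alpha$ by $c_sS_1<5.1\,c_s$. At fixed $\varepsilon_1M_{\rm p}^2/H^2$, they predict that the exponent tends to zero as $\alpha$ grows. Theorem 2 shows that it falls by at most a factor of about five over the whole range $1\le\alpha<\infty$. The ratio of the resummed exponent to the Gaussian one exceeds $0.19\sqrt{2\alpha-1}$, and so grows without bound.

PBHs of mass $10^{-13}M_\odot$ make up the dark matter when $\beta\sim10^{-14}$ [4], that is, when $-\ln\beta\simeq32$. Neglecting the prefactor, Eq. (23) then requires

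$$
1.6\times10^{-3}\lesssim c_s{\cal P}\lesssim8.1\times10^{-3}. \tag{24}
$$

Table I shows the consequences for two values of $\alpha$.

**Table I.** Plateau height required by Eq. (24), and the resulting loop parameter.

| $\alpha$ | $c_s$ | ${\cal P}$ | ${\cal P}/c_s^4$ |
|---|---|---|---|
| 2 | 0.577 | $(0.28\text{–}1.4)\times10^{-2}$ | 0.025–0.13 |
| 17 | 0.174 | $(0.92\text{–}4.6)\times10^{-2}$ | 10–50 |

For $\alpha=2$ the required plateau is weakly coupled and can be combined with the CMB predictions of Eq. (7). For $\alpha=17$ it is strongly coupled. Conversely, if ${\cal P}\le c_s^4$, Eq. (23) gives

$$
-\ln\beta\gtrsim0.051\,(2\alpha-1)^{5/2}, \tag{25}
$$

which exceeds 300 at $\alpha=17$. With this order-of-magnitude criterion for weak coupling, PBH dark matter from a plateau requires $\alpha\lesssim7$.

## VI. Secondary gravitational waves

Secondary GWs are sourced by typical fluctuations, so at weak coupling the Gaussian formula gives their leading contribution. A scale-invariant spectrum produces $\Omega_{\rm GW}\simeq0.822\,{\cal P}^2$ in the radiation era [17]. Redshifting as in Ref. [4] gives $\Omega_{\rm GW_0}h^2\simeq1.3\times10^{-5}\,{\cal P}^2$. Equation (24) then yields the estimate

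$$
3\times10^{-11}\,(2\alpha-1)\lesssim\Omega_{\rm GW_0}h^2\lesssim9\times10^{-10}\,(2\alpha-1) \tag{26}
$$

on the plateau. For $\alpha=2$ this is roughly $10^{-10}$ to $3\times10^{-9}$, and for the mass considered above it lies in the LISA band. Connected non-Gaussian contributions are not included.

## VII. Conclusions

The Gaussian estimate of the PBH abundance in generalized power-law inflation has been replaced by one that includes all tree-level non-Gaussianities. Theorem 1 bounds the exponent of every spherical profile with non-negative compaction. For centrally concentrated profiles it determines the exponent up to $O(c_s^2)$. Theorem 2 solves the optimization over collapsing profiles at large $\alpha$, where the optimal geometry is a paraboloid and

$$
-\ln\beta\simeq4.03\,\varepsilon_1M_{\rm p}^2/H^2 .
$$

The sound speed does not appear in this limit, and the same expression bounds the exponent from below at every finite $\alpha$.

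Both theorems are exact statements about the tree-level functional (11). Their physical use assumes a flat-bottomed dip, weak coupling, the saddle prescription of Ref. [8], and the dominance of the stated class of profiles. They do not cover narrow dips such as those of Ref. [4]. The large-$\alpha$ formula is under control only where the abundance is negligible, so there it acts as an exclusion. At small $\alpha$, where PBH dark matter is possible, the exponent is fixed only within a factor of about five. Its precise value there, and the one-loop prefactor, remain open.
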